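\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[all]{xy}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ti}{\tilde{\imath}}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\tw}{\tilde{\omega}}
\newcommand{\tG}{\widetilde{G}_{24}}
\newcommand{\tC}{\widetilde{C}_{6}}
\newcommand{\ol}{\overline}
\newcommand{\xra}{\xrightarrow}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
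\DeclareMathOperator{\rank}{rank}

\title[The algebraic duality resolution in closed form]{The algebraic duality resolution at $p=2$ in closed form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The algebraic duality resolution of Goerss, Henn, Mahowald and Rezk, published by Beaudry, resolves the trivial module over the norm one Morava stabilizer group $\bS_2^1$ at the prime $2$ by four permutation modules. We give a short proof of its existence. All three differentials are written in closed form. The middle one, previously known only through approximations, is a sum of six group elements. An identity between quaternions shows that the maps form a complex, and the main step in proving exactness is the determinant of a $4\times 4$ integer matrix. The twisted self-duality of the resolution can be read off from the formulas.
\end{abstract}

\maketitle

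\section{Introduction}

The homotopy groups of the $K(2)$--local sphere are approached through the continuous cohomology of the Morava stabilizer group $\bS_2$. At the primes $2$ and $3$ this group has infinite cohomological dimension, so the trivial module has no finite projective resolution. At $p=3$, Goerss, Henn, Mahowald and Rezk \cite{ghmr} found a substitute: a finite resolution by modules induced from finite subgroups.

The same authors constructed such a resolution at $p=2$ for the norm one subgroup $\bS_2^1$. A proof was published by Beaudry \cite{Bea}. It is an input to her work on the chromatic splitting conjecture \cite{BeaCSC}, and Bobkova and Goerss \cite{BG} realized the resolution by spectra. More recently, Beaudry, Bobkova and Henn \cite{BBH} adapted the construction to include the Galois group.

The proof in \cite{Bea} builds the resolution one kernel at a time. It computes the homology of a Poincar\'e duality subgroup $K^1$, with the action of a finite subgroup, and obtains the middle map from Nakayama's lemma. The last kernel must then be recognized as a permutation module. That step uses the conjugacy classes of maximal finite subgroups, a comparison of spectral sequences, a compactness argument and the cap product with the fundamental class of $K^1$. As noted in \cite[Section 3.1]{BBH}, the method gives no formula for the middle map.

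In this paper we write down the whole complex first, so that there is no kernel to recognize. Its exactness follows from an elementary description of $K^1$ and the general theorem of Lazard and Serre on $p$--adic analytic groups. None of the lemmas of \cite{Bea} is assumed.

\subsection{Background and notation}\label{subsec:notation}

The group $\bS_2$ consists of the automorphisms over $\F_4$ of the Honda formal group law of height $2$ at $p=2$. It is the group of units of the maximal order $\cO_2$ in the quaternion division algebra $\D_2$ over $\Q_2$ (see Ravenel \cite[A2.2]{Rav}). This algebra has a basis $1,i,j,k$ with $i^2=j^2=-1$ and $ij=-ji=k$. We write $\det$ for its reduced norm, so that
\[\bS_2^1=\{g\in\bS_2\mid \det(g)=\pm1\}.\]
As in \cite{Bea}, put
\[\omega=-\tfrac12(1+i+j+k),\qquad \pi=1+2\omega .\]
The element $\omega$ has order $3$, and conjugation by it permutes $i,j,k$ cyclically, in this order. The finite subgroups that we need are
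\begin{align*}
Q_8&=\langle i,j\rangle, & G_{24}&=Q_8\rtimes\langle\omega\rangle,\\
C_6&=\langle -1,\omega\rangle, & G_{24}'&=\pi G_{24}\pi^{-1}.
\end{align*}

The unit of the completed group ring $\Z_2[[\bS_2^1]]$ is denoted by $e$. Sums involving $e$ are formed in the group ring, and sums involving $1$ are formed in $\D_2$. The central element $-1$ of $\bS_2^1$ acts trivially on every module $\Z_2[[\bS_2^1/H]]$ that occurs below.

\subsection{Statement of the results}\label{subsec:state}

The theorem to be proved is the following \cite[Theorem 1.2.1]{Bea}. The subgroup $K^1$ is defined in Section \ref{subsec:K}.

\begin{thm}[Goerss--Henn--Mahowald--Rezk, Beaudry]\label{thm:res}
Put
\[\sC_0=\Z_2[[\bS_2^1/G_{24}]],\quad \sC_1=\sC_2=\Z_2[[\bS_2^1/C_6]],\quad \sC_3=\Z_2[[\bS_2^1/G_{24}']].\]
The augmentation $\varepsilon$ of $\sC_0$ extends to an exact sequence
\begin{equation}\label{eq:res}
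0\to\sC_3\xra{\partial_3}\sC_2\xra{\partial_2}\sC_1\xra{\partial_1}\sC_0\xra{\varepsilon}\Z_2\to0
\end{equation}
of complete left $\Z_2[[\bS_2^1]]$--modules. Over $\Z_2[[K^1]]$, it is a free resolution of the trivial module.
\end{thm}

To describe the maps, let $\lambda$ be the even root of $t^2-t+2$ in $\Z_2$. It exists by Hensel's lemma and satisfies $\lambda\equiv6\pmod 8$. Define
\begin{equation}\label{eq:elements}
a=1+\lambda\omega,\qquad z=ai,\qquad \theta=1-\lambda z\omega .
\end{equation}
We write $\tilde x=\theta x\theta^{-1}$, and we use the same notation for conjugates of subgroups.

\begin{thm}\label{thm:maps}
There are cosets $e_0,e_1,e_2,e_3$ generating $\sC_0,\sC_1,\sC_2,\sC_3$, with stabilizers $G_{24}$, $C_6$, $\tC$, $\tG$ respectively, such that \eqref{eq:res} is exact for the maps
\begin{align*}
\partial_1(e_1)&=(e-z)\,e_0,\\
\partial_2(e_2)&=(e+\tw+\tw^2)(e+z)\,e_1,\\
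\partial_3(e_3)&=(e+\ti+\tj+\tk)(e-z)\,e_2 .
\end{align*}
\end{thm}

The key identity is $\tw=-z^2\omega$. It makes both composites vanish, each being a multiple of $(e-z)(e+z)=e-z^2$. On $K^1$--coinvariants, $\partial_2$ has determinant $48=3\cdot 16$, while $K^1$ has an abelian quotient of order $16$. This forces exactness at $\sC_1$.

The symmetry of the formulas gives the duality theorem \cite[Theorem 1.2.2]{Bea}. For a left module $M$, let $M^*=\Hom_{\Z_2[[\bS_2^1]]}(M,\Z_2[[\bS_2^1]])$, with action $(g\phi)(m)=\phi(m)g^{-1}$. For $\xi$ in $\bS_2$, let $c_\xi(M)$ be $M$ with $g$ acting as $\xi g\xi^{-1}$.

\begin{thm}[Henn--Karamanov--Mahowald]\label{thm:dual}
There are isomorphisms $\sC_p\cong c_\pi(\sC_{3-p}^*)$ that carry $\partial_p$ to $c_\pi(\partial_{4-p}^*)$ and $\varepsilon$ to the augmentation of $c_\pi(\sC_3^*)$.
\end{thm}

Our complex is isomorphic to that of \cite{Bea}, by Proposition \ref{prop:unique}. We do not treat the Galois-equivariant version of \cite{BBH}.

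Several ingredients come from earlier work. The group $K^1$ and its abelianization are due to Goerss and Henn, and the filtration that we use was studied by Henn \cite{Henn}. Sections \ref{subsec:filt} and \ref{subsec:K} reprove the small part of \cite[Section 2]{Bea} that we need. The shapes of $\partial_1$ and $\partial_3$, and the element $3e+i+j+k$ of Lemma \ref{lem:det}, appear in \cite[Section 3]{Bea}. The use of coinvariants and Nakayama's lemma goes back to \cite{ghmr}, and the duality at $p=3$ is in Henn, Karamanov and Mahowald \cite{HKM}. The new ingredients are Lemma \ref{lem:key}, the resulting formula for $\partial_2$, and the short test for exactness that an explicit complex allows.

\begin{rem}
The formulas were suggested by a geometric picture, which we neither prove nor use. The element $z$ and the group $G_{24}$ lie in the Hamilton quaternions over $\Q(\lambda)=\Q(\sqrt{-7})$, and so act on hyperbolic $3$--space. The complex is modeled on a cell structure with one orbit of cells in each dimension and hexagonal $2$--cells. Units of this algebra were studied by Corrales, Jespers, Leal and del R\'io \cite{CJLR}. The idea of comparing a Kleinian group with the units of a $p$--adic division algebra is found in Calegari and Dunfield \cite{CD} and in Boston and Ellenberg \cite{BE}. For dense arithmetic subgroups of $\bS_2$, see Behrens and Lawson \cite{BL}.
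\end{rem}

\subsection{Organization of the paper}

Section \ref{sec:group} contains the calculations in $\D_2$. In Section \ref{sec:res} we define the maps, prove exactness and deduce the duality. The general facts about profinite groups on which we rely are stated in the appendix, Section \ref{sec:app}.

\section{The structure of the Morava stabilizer group}\label{sec:group}

\subsection{The elements $z$ and $\theta$}\label{subsec:key}

Let $x^\dagger$ be the quaternion conjugate of $x$. Then $\tr(x)=x+x^\dagger$, $\det(x)=xx^\dagger$ and $x^2=\tr(x)x-\det(x)$. Since
\[\det(a)=1-\lambda+\lambda^2=-1,\]
both $a$ and $z$ lie in $\bS_2^1$ and have determinant $-1$.

\begin{lem}\label{lem:key}
We have $\det(\theta)=1-\lambda$, the element $\theta^2$ is central, and
\[\tilde z=-z^{-1},\qquad \tw=-z^2\omega .\]
\end{lem}

\begin{proof}
The traces of $i$, $\omega i$ and $\omega^2 i$ are $0$, $1$ and $-1$. Since $z=i+\lambda\omega i$, it follows that
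\[\tr(z)=\lambda,\qquad \tr(z\omega)=1-\lambda,\qquad \tr(z\omega^2)=-1 .\]
In particular, $z^2=\lambda z+1$ and $z^{-1}=-z^\dagger$. Using $\lambda(1-\lambda)=2$, we find
\begin{align*}
\tr(\theta)&=2-\lambda(1-\lambda)=0,\\
\det(\theta)&=1-\lambda(1-\lambda)-\lambda^2=1-\lambda .
\end{align*}
Hence $\theta^2=\lambda-1$ and $\theta^\dagger=-\theta$. So $\tr(\theta x)=\theta x-x^\dagger\theta$ for every $x$, that is,
\[\tilde x=x^\dagger+\tr(\theta x)\,\theta^{-1}.\]
For $x=z^{-1}$, we have $\tr(\theta z^{-1})=\tr(z^{-1})-\lambda\tr(\omega)=0$. Thus $\tilde z^{-1}=(z^{-1})^\dagger=-z$. For $x=\omega$, we have $\tr(\theta\omega)=-1+\lambda=\theta^2$. Thus
\[\tw=\omega^2+\theta=(\omega^2+1)-\lambda z\omega=-(1+\lambda z)\omega=-z^2\omega .\qedhere\]
\end{proof}

\begin{cor}\label{cor:finite}
\leavevmode
\begin{enumerate}[(a)]
\item The element $z^{-1}\omega z$ is in $G_{24}$, and $z\tw z^{-1}$ is in $\tG$.
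\item There are $s\in\Z_2^\times$ and $\gamma\in\bS_2^1$ with $\theta=s\gamma\pi$. Consequently, $\tC=\gamma C_6\gamma^{-1}$ and $\tG=\gamma G_{24}'\gamma^{-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
Since $a$ commutes with $\omega$, we have $z^{-1}\omega z=i^{-1}\omega i$. Conjugating this by $\theta$ gives the second half of (a).

For (b), note that $\det(\pi)=3$ and $\det(\theta)\equiv3\pmod 8$. So $\det(\theta)=3s^2$ for some $s\in\Z_2^\times$, and $\gamma=s^{-1}\theta\pi^{-1}$ has determinant $1$. The last claim holds because $s$ is central and $\pi$ centralizes $C_6$.
\end{proof}

\subsection{The filtration}\label{subsec:filt}

Let $\fp$ be the maximal ideal of $\cO_2$. We recall that $\fp^n$ consists of the elements whose determinant is divisible by $2^n$, and that $\fp^2=2\cO_2$. The residue field is $\F_4$, generated by $\omega$, and $\tr$ reduces to the trace of $\F_4$ over $\F_2$. Put
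\[F_0=\bS_2^1,\qquad F_n=\bS_2^1\cap(1+\fp^n)\quad(n\geq1).\]
These open normal subgroups form a neighborhood basis of the identity. Two elements of $\bS_2^1$ agree modulo $F_n$ exactly when they are congruent modulo $\fp^n$.

\begin{lem}\label{lem:filt}
The following are complete sets of distinct representatives for $F_n/F_{n+1}$, for $n\leq 4$:
\[\begin{array}{c|l}
n&\text{representatives}\\ \hline
0&1,\ \omega,\ \omega^2\\
1&1,\ i,\ j,\ k\\
2&\pm1,\ \pm a\\
3&a^{-1}\tau a\tau^{-1}\ \text{ for }\tau=1,i,j,k\\
4&1,\ a^2
\end{array}\]
Moreover, $G_{24}$ and $a$ generate a dense subgroup of $\bS_2^1$.
\end{lem}

\begin{proof}
We first bound the orders. The group $F_0/F_1$ embeds in $\F_4^\times$. For $n\geq1$, the group $F_n/F_{n+1}$ embeds in $\fp^n/\fp^{n+1}$, which has order $4$. Suppose that $g=1+2^mx$ is in $F_{2m}$, with $m\geq2$. Then
\[\det(g)=1+2^m\tr(x)+4^m\det(x)\]
is $\pm1$ and is congruent to $1$ modulo $4$, so it equals $1$. Hence $\tr(x)$ is even and $x$ reduces to an element of $\F_2$. So $F_n/F_{n+1}$ has order at most $2$ for even $n\geq4$.

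It now suffices to check that the elements of row $n$ lie in $F_n$ and are distinct modulo $\fp^{n+1}$. Row $0$ is clear. In row $1$, the difference of any two entries has determinant $2$. For row $2$, note that $a\equiv1+2\omega\pmod 4$. So the entries are congruent modulo $4$ to $1+2x$, with $x=0,1,\omega,1+\omega$.

For row $3$, the four elements $\tau\omega\tau^{-1}$ are obtained from $\omega$ by changing an even number of the signs of $i,j,k$. The difference of any two of them has determinant $2$. Hence the difference of any two of the elements $\tau a\tau^{-1}$ has determinant $2\lambda^2$, and lies in $\fp^3$ but not in $\fp^4$. For row $4$, we have $a^2\equiv(1+2\omega)^2=-3\pmod 8$.

Finally, let $n\geq3$ and $y\in\fp^n$. Then $(1+y)^2\equiv1+2y\pmod{\fp^{n+3}}$. So squaring embeds $F_n/F_{n+1}$ in $F_{n+2}/F_{n+3}$. By rows $3$ and $4$, the bounds above and induction, these embeddings are bijective. The subgroup generated by $G_{24}$ and $a$ therefore contains representatives for every $F_n/F_{n+1}$, and so it is dense.
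\end{proof}

\subsection{The Poincar\'e duality subgroup}\label{subsec:K}

Define
\[K^1=F_3\cup aF_3 .\]
This is an open subgroup, since $a^2\in F_3$. It is the group of the same name in \cite[Section 2.5]{Bea}, because the element $\alpha$ used there is also congruent to $1+2\omega$ modulo $4$.

\begin{prop}\label{prop:K}
\leavevmode
\begin{enumerate}[(a)]
\item The group $K^1$ is a torsion-free normal pro--$2$ subgroup of index $24$ in $\bS_2^1$. In particular, both $G_{24}$ and $\tG$ map isomorphically onto $\bS_2^1/K^1$.
\item The quotient $K^1/F_5$ is abelian of order $16$.
\item The dimensions of $H_n(K^1,\F_2)$ for $n=0,1,2,3$ are $1,b,b,1$ for some integer $b$, and $H_n(K^1,\F_2)=0$ for $n>3$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Lemma \ref{lem:filt} throughout. The element $a$ commutes with $\omega$, and it commutes with $i$ modulo $F_3$. So it is central in $\bS_2^1/F_3$, and $K^1$ is normal of index $3\cdot4\cdot4/2=24$. Being contained in $F_1$, it is a pro--$2$ group. The only element of order $2$ in the division algebra $\D_2$ is $-1$, and $-1\notin K^1$ by row $2$. This proves (a).

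The order of $K^1/F_5$ is $2\cdot4\cdot2=16$. If $g\in F_2$ and $h\in F_3$, then
\[gh-hg=(g-1)(h-1)-(h-1)(g-1)\in\fp^5 .\]
So $F_3/F_5$ is central in $K^1/F_5$, with cyclic quotient. This proves (b).

The group $K^1$ is $2$--adic analytic of dimension $3$, its Lie algebra being the quaternions of trace zero. So (c) follows from (a) and Theorem \ref{thm:LS}.
\end{proof}

\section{The algebraic duality resolution}\label{sec:res}

We prove Theorems \ref{thm:res} and \ref{thm:maps} together. With $\gamma$ as in Corollary \ref{cor:finite}(b), take the cosets
\[e_0=G_{24},\qquad e_1=C_6,\qquad e_2=\gamma C_6,\qquad e_3=\gamma G_{24}' .\]
Their stabilizers are
\[G_0=G_{24},\qquad G_1=C_6,\qquad G_2=\tC,\qquad G_3=\tG .\]
To give a map out of $\sC_p$ is to give the image of $e_p$, which may be any element fixed by $G_p$. Let $\Sigma_p\in\Z_2[[\bS_2^1]]$ be the sum of the elements of $G_p$.

Put $\Lambda=\Z_2[[K^1]]$, and let $\fm$ be its maximal ideal. By Proposition \ref{prop:K}(a), the group $K^1$ acts freely on $\bS_2^1/G_p$ with $24/|G_p|$ orbits. So $\sC_0,\sC_1,\sC_2,\sC_3$ are free $\Lambda$--modules of ranks $1,4,4,1$. In particular, they have no $\Z_2$--torsion.

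\subsection{The maps}\label{subsec:maps}

\begin{lem}\label{lem:complex}
The formulas of Theorem \ref{thm:maps} define maps of $\Z_2[[\bS_2^1]]$--modules, and these make \eqref{eq:res} a complex.
\end{lem}

\begin{proof}
By Corollary \ref{cor:finite}(a), the group $C_6$ fixes $ze_0$, so $\partial_1$ is well defined. The proposed value of $\partial_2(e_2)$ is visibly fixed by $\tC$.

The cosets $e_2$ and $ze_2$ are fixed by $\tC$ and $z\tC z^{-1}$ respectively. By Corollary \ref{cor:finite}(a), both of these groups are subgroups of $\tG$ of order $6$. The elements $1,\ti,\tj,\tk$ represent the left cosets of any such subgroup. Therefore
\begin{equation}\label{eq:norm}
6\,(e+\ti+\tj+\tk)(e-z)e_2=\Sigma_3(e-z)e_2 .
\end{equation}
The right side is fixed by $\tG$, so $\partial_3$ is well defined.

Clearly $\varepsilon\partial_1=0$. By Lemma \ref{lem:key}, we have $z^2e_0=\tw e_0$ and $z^2e_1=\tw e_1$. Hence
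\[\partial_1\partial_2(e_2)=(e+\tw+\tw^2)(e-z^2)e_0=(e+\tw+\tw^2)(e-\tw)e_0=0 .\]
Since $\tw$ and $z\tw z^{-1}$ are in $\tG$, we have $\Sigma_3\tw=\Sigma_3$ and $\Sigma_3z\tw=\Sigma_3z$. With \eqref{eq:norm}, this gives
\begin{align*}
6\,\partial_2\partial_3(e_3)&=\Sigma_3(e-z)(e+\tw+\tw^2)(e+z)e_1\\
&=3\,\Sigma_3(e-z^2)e_1=3\,\Sigma_3(e-\tw)e_1=0 .\qedhere
\end{align*}
\end{proof}

Exactness will be deduced from one fact about each map. For a $\Lambda$--module $M$, write $\ol M=\Z_2\otimes_\Lambda M$ for the coinvariants, and use the same notation for maps and elements. We identify $\bS_2^1/K^1$ with $G_{24}$. Then $z=ai$ maps to $i$, and $\tw=-z^2\omega$ maps to $\omega$. So for $p=1,2$ we have $\ol{\sC}_p=\Z_2[G_{24}/C_6]$, with basis $\ol e_p,\,i\ol e_p,\,j\ol e_p,\,k\ol e_p$.

\begin{lem}\label{lem:det}
\leavevmode
\begin{enumerate}[(a)]
\item The image of $\partial_1$ is the kernel of $\varepsilon$, and $\ol\partial_1=0$.
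\item In the bases above, $\det(\ol\partial_2)=48$.
\item The element $\partial_3(e_3)$ is not in $\fm^2\sC_2$.
\end{enumerate}
\end{lem}

\begin{proof}
The cokernel of $\partial_1$ is generated by the class of $e_0$. This class is fixed by $G_{24}$ and $z$, and hence by $\bS_2^1$, by Lemma \ref{lem:filt}. So the cokernel is a cyclic $\Z_2$--module, and $\varepsilon$ maps it isomorphically onto $\Z_2$. Since $\ol\varepsilon$ is an isomorphism, $\ol\partial_1=0$. This proves (a).

Next,
\[\ol\partial_2(\ol e_2)=(e+\omega+\omega^2)(e+i)\ol e_1=(3e+i+j+k)\ol e_1 .\]
The map $\ol\partial_2$ is $Q_8$--equivariant, so its matrix has $3$ on the diagonal and $1$ elsewhere. The eigenvalues are $6,2,2,2$, which gives (b).

For (c), define a continuous $\Z_2$--linear map
\[\chi\colon\sC_2\to\ol{\sC}_2,\qquad \chi(ge_2)=\det(g)\,g\ol e_2\quad(g\in\bS_2^1).\]
It is well defined because $\det$ is trivial on $\tC$. For $g\in K^1$ and $x\in\sC_2$, we have $\chi(gx)=\det(g)\chi(x)$. The ring homomorphism $\Lambda\to\Z_2$ induced by $\det$ sends $\fm$ into $2\Z_2$. Therefore $\chi(\fm^2\sC_2)\subseteq4\ol{\sC}_2$.

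On the other hand, $\widetilde Q_8$ maps isomorphically onto $Q_8$, the unique Sylow $2$--subgroup of $\bS_2^1/K^1$. Its elements have determinant $1$, while $\det(z)=-1$. Hence
\[\chi(\partial_3(e_3))=(e+i+j+k)(e+i)\ol e_2=2(e+i+j+k)\ol e_2,\]
which is not in $4\ol{\sC}_2$.
\end{proof}

\subsection{The resolution}\label{subsec:exact}

\begin{proof}[Proof of Theorems \ref{thm:res} and \ref{thm:maps}]
It remains to prove that \eqref{eq:res} is exact, and for this we may regard it as a complex of $\Lambda$--modules. Choose a minimal free resolution $\cdots\to P_3\to P_2$ of $\ker(\partial_1)$. By Lemma \ref{lem:det}(a), we obtain a free resolution
\[\cdots\to P_4\xra{d_4}P_3\xra{d_3}P_2\xra{d_2}\sC_1\xra{\partial_1}\sC_0\to\Z_2\to0\]
with $d_n(P_n)\subseteq\fm P_{n-1}$ for $n\geq3$. Thus $H_n(K^1,\F_2)\cong P_n/\fm P_n$ for $n\geq3$. By Proposition \ref{prop:K}(c), the module $P_3$ has rank $1$ and $P_n=0$ for $n>3$. Comparing Euler characteristics gives
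\[1-4+\rank(P_2)-1=1-b+b-1=0,\]
so $P_2$ has rank $4$.

Since \eqref{eq:res} is a complex of free modules over $\Z_2$ in the augmented sense, there are $\Lambda$--linear maps $\phi_2$ and $\phi_3$ making the following diagram commute:
\[\xymatrix{
0\ar[r]&\sC_3\ar[r]^-{\partial_3}\ar[d]^{\phi_3}&\sC_2\ar[r]^-{\partial_2}\ar[d]^{\phi_2}&\sC_1\ar[r]^-{\partial_1}\ar@{=}[d]&\sC_0\ar[r]\ar@{=}[d]&\Z_2\ar[r]\ar@{=}[d]&0\\
0\ar[r]&P_3\ar[r]^-{d_3}&P_2\ar[r]^-{d_2}&\sC_1\ar[r]^-{\partial_1}&\sC_0\ar[r]&\Z_2\ar[r]&0}\]
The bottom row is exact, so it suffices to show that $\phi_2$ and $\phi_3$ are isomorphisms.

Choose a basis of $P_2$. By Lemma \ref{lem:det}(b),
\[\det(\ol d_2)\det(\ol\phi_2)=48 .\]
Because $\ol\partial_1=0$, the cokernel of $\ol d_2$ is $H_1(K^1,\Z_2)$, the abelianization of $K^1$. It has a quotient of order $16$ by Proposition \ref{prop:K}(b), so $16$ divides $\det(\ol d_2)$. Hence $\det(\ol\phi_2)$ is a unit in $\Z_2$. By Nakayama's lemma, $\phi_2$ is an isomorphism.

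The map $\phi_3$ goes between free modules of rank one over a local ring. If it were not an isomorphism, its image would lie in $\fm P_3$, and then
\[\partial_3(\sC_3)\subseteq\phi_2^{-1}d_3(\fm P_3)\subseteq\phi_2^{-1}(\fm^2P_2)=\fm^2\sC_2 .\]
This contradicts Lemma \ref{lem:det}(c).
\end{proof}

\subsection{The duality}\label{subsec:dual}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
Put $n_1=n_3=6$ and $n_2=2$. By \eqref{eq:norm} and the definitions, the three maps satisfy the single formula
\[n_p\,\partial_p(e_p)=\Sigma_p\bigl(e+(-1)^pz\bigr)e_{p-1}.\]
Evaluation at $e_p$ identifies $\sC_p^*$ with $\Sigma_p\Z_2[[\bS_2^1]]$. So $\sC_p^*\cong\Z_2[[\bS_2^1/G_p]]$, with generator $e_p^*$ given by $e_p^*(e_p)=\Sigma_p$. We claim that
\[n_p\,\partial_p^*(e_{p-1}^*)=\Sigma_{p-1}\bigl(e+(-1)^pz^{-1}\bigr)e_p^* .\]
Indeed, both sides take the value $\Sigma_p(e+(-1)^pz)\Sigma_{p-1}$ at $e_p$.

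By Lemma \ref{lem:key}, conjugation by $\theta$ exchanges $G_p$ with $G_{3-p}$ and sends $z$ to $-z^{-1}$. Hence $ge_p\mapsto\tilde g\,e_{3-p}^*$ defines an isomorphism $\sC_p\to c_\theta(\sC_{3-p}^*)$. By the two displayed formulas, these isomorphisms carry $\partial_p$ to $c_\theta(\partial_{4-p}^*)$. Finally, since $\theta=s\gamma\pi$, multiplication by $\gamma^{-1}$ is a natural isomorphism $c_\theta(M)\to c_\pi(M)$. All of these maps send cosets to cosets, and so preserve the augmentations.
\end{proof}

\subsection{Comparison with the original maps}\label{subsec:compare}

The next result shows that the formulas of Theorem \ref{thm:maps} describe the resolution of \cite{Bea} up to isomorphism.

\begin{prop}\label{prop:unique}
Any two exact sequences of the form \eqref{eq:res} are isomorphic, by a chain map that is the identity on $\sC_0$.
\end{prop}

\begin{proof}
Let the differentials be $\partial_p$ and $\partial_p'$. Counting ranks over $\Lambda$ shows that $\partial_1'$ and $\partial_2'$ are non-zero. All terms are modules over $\Z_2[[\bS_2^1/\{\pm1\}]]$. Over this ring, $\sC_1=\sC_2$ is projective, being induced from a group of order $3$. So the identity of $\sC_0$ lifts to a chain map $\psi$.

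The pro--$2$ group $F_1/\{\pm1\}$ acts simply transitively on $\bS_2^1/C_6$. Hence $\sC_1=\sC_2$ is free of rank one over the local ring $\Z_2[[F_1/\{\pm1\}]]$. Let $p$ be $1$ or $2$, and suppose that $\psi_q$ is an isomorphism for $q<p$. Then $\partial_p'\psi_p$ has the same image as $\partial_p'$, so $\sC_p$ is the sum of the image of $\psi_p$ and the proper submodule $\ker(\partial_p')$. Over a local ring, this forces $\psi_p$ to be surjective, and hence bijective. Thus $\psi_1$ and $\psi_2$ are isomorphisms, and so is $\psi_3$ by the five lemma.
\end{proof}

\section{Appendix: Background on profinite groups}\label{sec:app}

\subsection{Modules and homology}

Let $G$ be a $p$--adic analytic pro--$p$ group. The ring $\Z_p[[G]]$ is local, with maximal ideal $\fm$ generated by $p$ and the augmentation ideal. It is Noetherian by Lazard \cite[V.2.2.4]{Laz}. Finitely generated modules over it are profinite and complete, and maps between them are continuous.

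We use two consequences of Nakayama's lemma. First, a map of finitely generated free modules is an isomorphism if it is one modulo $\fm$. Second, every finitely generated module has a \emph{minimal} free resolution: the terms are finitely generated, and the differentials between them vanish modulo $\fm$.

The groups $H_*(G,\Z_p)$ and $H_*(G,\F_p)$ are computed by tensoring a free resolution of $\Z_p$ with the trivial modules $\Z_p$ and $\F_p$. One has $H_1(G,\Z_p)\cong G/\ol{[G,G]}$, and $H_n(G,\F_p)$ is dual to $H^n(G,\F_p)$ (see Ribes and Zalesskii \cite[Chapter 6]{RZ}).

\subsection{Poincar\'e duality}

The following combines Lazard \cite[V.2.5.8]{Laz} with Serre \cite{Ser}.

\begin{thm}[Lazard, Serre]\label{thm:LS}
A torsion-free $p$--adic analytic pro--$p$ group $G$ of dimension $n$ is a Poincar\'e group of dimension $n$. In particular, the groups $H^q(G,\F_p)$ are finite and vanish for $q>n$, and
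\[\dim H^q(G,\F_p)=\dim H^{n-q}(G,\F_p)\qquad(0\leq q\leq n).\]
\end{thm}

\end{document}
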